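\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\mct}{\mathcal{T}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the flat wall theorem\\[4pt] for undirected group-labelled graphs}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Thomas and Yoo extended the flat wall theorem of Robertson and Seymour to undirected graphs with edges labelled by an abelian group. We give a short proof of their theorem. The case of a large clique minor and the case of a large flat wall both follow from one lemma. Wollan's theorem on nonzero $A$-paths is applied to several graphs, each obtained by deleting one connected piece of the clique minor or wall. If it never returns many disjoint paths, then deleting four of the resulting hitting sets removes all nonzero cycles from the large 3-block.
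\end{abstract}

\section{Introduction}

By a theorem of Erd\H{o}s and P\'osa \cite{EP}, a graph with few disjoint cycles has a small set of vertices meeting all of its cycles. This fails for odd cycles, and Reed \cite{Reed} determined the obstructions. Many constraints besides parity can be expressed by labelling the edges with elements of a group. For directed labellings, Huynh, Joos, and Wollan \cite{HJW} handled such constraints through a labelled version of the flat wall theorem \cite{RS13}.

Thomas and Yoo \cite{TY} proved the corresponding structure theorem for undirected labellings, stated below as Theorem \ref{thm:main}. From it they deduced the half-integral Erd\H{o}s-P\'osa property for cycles of nonzero weight, and the Erd\H{o}s-P\'osa property for cycles of length $\ell$ modulo an odd prime power. These applications have since been generalized in \cite{GHKKO,GHKOY} by arguments with walls and handles. For the structure theorem itself, we know of no proof other than the original one.

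The purpose of this paper is to give a simpler proof. The main task is to attach many disjoint nonzero paths to a clique model or to a wall. A theorem of Wollan \cite{Wol} supplies nonzero paths, but they may run through the structure to which they are to be attached. For clique models, this is overcome in \cite{TY} by an analysis of how the trees branch, two further technical lemmas, a contraction, and two rounds of finding and rerouting paths. For walls, a different argument based on flatness is used.

We instead delete a piece of the structure \emph{before} applying Wollan's theorem, so that any paths we obtain are attached correctly from the start. The price is that a hitting set tells us nothing about paths through the deleted piece. Our new observation, Lemma \ref{lem:key}, is that four such hitting sets make up for one another. The lemma mentions neither models nor walls, and it serves for both.

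Like \cite{TY}, we rely on Wollan's theorem, the flat wall theorem, and Ramsey's theorem. We also use the two paths theorem, but only to verify that flatness passes to subwalls, which \cite{TY} takes as known. No result of \cite{TY} is assumed, although several ideas come from there. Lemma \ref{lem:potential} condenses their Lemmas 2.2--2.5. The exchange of paths at the end of Lemma \ref{lem:key} is essentially their Lemma 5.4. The way we assemble a clique model and the way we reroute bricks follow their Lemmas 5.6 and 6.1, which descend from \cite{GG,GGRSV,HJW}.

Section \ref{sec:prelim} collects definitions and basic lemmas, and section \ref{sec:main} states the theorem. Lemma \ref{lem:key} is proved in section \ref{sec:key} and applied in sections \ref{sec:clique} and \ref{sec:wall}. Section \ref{sec:end} completes the proof.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and loopless, and parallel edges are allowed. Disjoint means vertex-disjoint, and $[n]=\{1,\dots,n\}$. An \emph{$A$-path} is a path with at least one edge that meets the vertex set $A$ exactly in its ends. An \emph{$A$-$B$-path} meets $A$ exactly in its first vertex and $B$ exactly in its last; it may be a single vertex. A \emph{separation} of $G$ is a pair $(C,D)$ of edge-disjoint subgraphs with union $G$, and its \emph{order} is $|V(C\cap D)|$.

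\subsection{Group-labelled graphs}

Throughout, $\Gamma$ is an abelian group. A \emph{$\Gamma$-labelled graph} is a graph $G$ with a map $\gamma:E(G)\to\Gamma$. Subgraphs inherit $\gamma$, and we usually omit it from the notation. The \emph{weight} $\gamma(H)$ of a subgraph $H$ is the sum of the labels of its edges. We call $H$ \emph{zero} or \emph{nonzero} according to its weight, and \emph{$\Gamma$-bipartite} if all its cycles are zero.

If $2\alpha=0$, then \emph{shifting at $v$ by $\alpha$} means adding $\alpha$ to the label of each edge at $v$. Among cycles and paths, only those paths that end at $v$ can change weight.

A \emph{potential} on a set $U$ in a $\Gamma$-labelled graph $H$ is a map $\varphi:U\to\Gamma$ with $2\varphi=0$ such that every path of $H$ with ends $u,v\in U$ has weight $\varphi(u)+\varphi(v)$. Shifting at each $u\in U$ by $\varphi(u)$ makes all these paths zero.

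Let $f(k)=50k^4$ for $k\geq2$, and let $f(1)=0$. The following theorem is trivial for $k=1$.

\begin{theorem}[Wollan, Theorem 1.1 in \cite{Wol}]\label{thm:wollan}
If $G$ is a $\Gamma$-labelled graph, $A\subseteq V(G)$, and $G$ does not have $k$ disjoint nonzero $A$-paths, then some set of at most $f(k)$ vertices meets every nonzero $A$-path.
\end{theorem}

\subsection{3-blocks}

A set $U\subseteq V(H)$ is \emph{2-inseparable} in $H$ if, for every set $Y$ of at most two vertices, $U-Y$ lies in one component of $H-Y$. Suppose that $U$ is maximal with this property. Then
\begin{equation}\label{eq:two}
\text{each component of $H-U$ has at most two neighbours in $U$.}
\end{equation}
Indeed, a component with three neighbours contains a vertex $v$ with three paths to $U$ that share only $v$, and $v$ could be added to $U$.

The \emph{3-block} of $H$ on $U$ is the $\Gamma$-labelled graph with vertex set $U$ that has an edge $uv$ labelled $\alpha$ whenever $H$ has a $U$-path of weight $\alpha$ between $u$ and $v$. If there is a potential on $U$ in $H$, then this 3-block is $\Gamma$-bipartite.

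\begin{lemma}\label{lem:potential}
Let $U$ be a 2-inseparable set of at least four vertices in a $\Gamma$-labelled graph $H$. Let $X\subseteq V(H)$, and suppose that there are three disjoint $X$-$U$-paths. Then either some two vertices of $X$ are joined in $H$ by two paths of different weights, or there is a potential on $U$ in $H$.
\end{lemma}

\begin{proof}
We may assume that $U$ is maximal and that the first outcome fails. Let $B$ be the 3-block on $U$. A path of $H$ with both ends in $U$ splits into $U$-paths, so it gives a path of $B$ with the same weight and the same vertices in $U$. In particular, $B$ is 3-connected.

Suppose that $B$ has a nonzero cycle of length at least three. By \eqref{eq:two}, the $U$-paths representing its edges are internally disjoint. They form a nonzero cycle $C$ of $H$ with at least three vertices in $U$. After any two vertices are deleted, $X$ is still joined to $U$, and hence to $C$. By Menger's theorem there are three disjoint $X$-$V(C)$-paths. Their ends divide $C$ into three paths, with weights $\alpha_1,\alpha_2,\alpha_3$. As the first outcome fails,
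\[
\alpha_1=\alpha_2+\alpha_3,\qquad \alpha_2=\alpha_1+\alpha_3,\qquad \alpha_3=\alpha_1+\alpha_2.
\]
Summing gives $\gamma(C)=0$, a contradiction.

The ends of any edge $e$ of $B$ are joined in $B$ by two internally disjoint paths $P,Q$ of length at least two. The three cycles formed by $e,P,Q$ are zero, so $\gamma(e)=-\gamma(P)=\gamma(Q)=-\gamma(e)$. Thus $2\gamma(e)=0$, and any edge parallel to $e$ also has label $-\gamma(P)$. Hence all cycles of $B$ are zero. Fix a rooted spanning tree of $B$, and let $\varphi(u)$ be the weight of the tree path from the root to $u$. Then $2\varphi=0$ and each edge $uv$ of $B$ has label $\varphi(u)+\varphi(v)$. So $\varphi$ is a potential on $U$ in $H$.
\end{proof}

\subsection{$K_m$-models and walls}

A \emph{$K_m$-model} is a graph made of $m$ specified disjoint trees and one edge between each two of them. Some of these trees, with the edges between them, form a \emph{submodel}. A model is \emph{$\Gamma$-odd} if every submodel with four trees contains a nonzero cycle.

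For $w\geq2$, take the graph on $[w+1]\times[2w+2]$ in which $(i,j)$ is joined to $(i,j+1)$, and also to $(i+1,j)$ when $i+j$ is even. Removing its two vertices of degree one leaves the \emph{elementary $w$-wall}. Its rows, numbered from the top, are its \emph{horizontal paths}. Its $j$-th \emph{vertical path} runs from the first row to the last within columns $2j-1$ and $2j$. The bounded faces are bounded by the \emph{bricks}, and the outer face by the \emph{perimeter}. The ends of the first and last rows are the \emph{corners}. The other vertices of degree two are the \emph{nails}, and the $w$ nails in the first row are the \emph{top nails}.

A \emph{$w$-wall}, or wall of \emph{size} $w$, is a subdivision $W$ of this graph, to which all these terms carry over. It comes with a choice of the set $b(W)$ of original vertices, that is, with a choice of corners and nails. Since a wall is a subdivision of a 3-connected graph, its vertices of degree three are 2-inseparable in it. A $\Gamma$-labelled wall $W$ is \emph{facially $\Gamma$-odd} if all its bricks are nonzero. It is \emph{strongly $\Gamma$-bipartite} if some sequence of shifts makes all $b(W)$-paths in $W$ zero.

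A \emph{subwall} of $W$ is a wall whose horizontal and vertical paths are subpaths of horizontal and vertical paths of $W$, respectively. We call it \emph{inner} if it uses consecutive horizontal paths and consecutive vertical paths and avoids the perimeter of $W$. As corners and nails of an inner subwall we always take its vertices of degree two that have degree three in $W$.

\subsection{Tangles}

We only need the tangles \cite{RS10} of walls and models. Let $W$ be a wall in $G$, and let $Y\subseteq V(G)$ with $|Y|$ at most the size of $W$. Some horizontal path and some vertical path avoid $Y$, and each horizontal path meets each vertical path. So all the horizontal and vertical paths that avoid $Y$ lie in one component of $G-Y$, which we call \emph{$W$-large}. Any subgraph that meets more than $|Y|$ horizontal paths, or more than $|Y|$ vertical paths, meets this component.

The tangle $\mct_W$ consists of the separations $(C,D)$ of order at most the size of $W$ such that $D$ contains a horizontal path of $W$. Equivalently, $D$ contains the $W$-large component of $G-V(C\cap D)$. We call $C$ a \emph{small side}. For a $K_m$-model $\mu$, the tangle $\mct_\mu$ consists of the separations $(C,D)$ of order less than $\lceil 2m/3\rceil$ such that $D$ meets every tree of $\mu$. Each of these tangles contains exactly one of $(C,D)$ and $(D,C)$ for every separation of admissible order. A \emph{truncation} of $\mct_W$ consists of all its members up to some order. The previous paragraph gives two criteria.
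\begin{itemize}
\item[(T1)] If each tree of a $K_m$-model $\mu$ meets at least $m$ horizontal paths of $W$, then $\mct_\mu$ is a truncation of $\mct_W$.
\item[(T2)] If each horizontal path of a $w$-wall $W_0$ meets more than $w$ vertical paths of $W$, then $\mct_{W_0}$ is a truncation of $\mct_W$.
\end{itemize}

Let $Z\subseteq V(G)$, and let $W$ have size at least $|Z|+3$. The 3-block of $G-Z$ on a set $U$ is \emph{$\mct_W$-large} if no small side contains $U\cup Z$. There is at most one such 3-block. Indeed, for distinct maximal 2-inseparable sets $U,U'$ there is a set $Y$ with $|Y|\leq2$ such that $U-Y$ and $U'-Y$ lie in different components of $G-Z-Y$, and one of these components is not $W$-large. The next lemma includes existence in the cases where we need it.

\begin{lemma}\label{lem:large}
Let $G$ be $\Gamma$-labelled, let $W$ and $Z$ be as above, and let $S$ be a set of four vertices of $G-Z$. Suppose that every path of $G-Z$ with both ends in $S$ is zero, and that $S-Y$ lies in the $W$-large component of $G-Z-Y$ whenever $|Y|\leq2$. Then $G-Z$ has a $\mct_W$-large 3-block, and it is $\Gamma$-bipartite.
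\end{lemma}

\begin{proof}
The set $S$ is 2-inseparable in $G-Z$. Extend it to a maximal such set $U$. By Lemma \ref{lem:potential} with $X=S$, the 3-block on $U$ is $\Gamma$-bipartite.

Suppose that $U\cup Z\subseteq V(C)$ for some $(C,D)\in\mct_W$. Some horizontal path avoids $C$, and so lies in a component $K$ of $G-Z-U$. By \eqref{eq:two}, the set $Y$ of neighbours of $K$ in $U$ has at most two elements. Now $K$ is the $W$-large component of $G-Z-Y$ but avoids $S$, a contradiction.
\end{proof}

\subsection{Flat walls}

Labels play no role in this subsection. Let $\Omega$ be a cyclically ordered set of at least four vertices of a graph $H$. A \emph{cross} on $\Omega$ is a pair of disjoint paths whose four ends lie in $\Omega$ and alternate in its order.

Suppose that $(C,D)$ is a separation of $H$ of order $k\leq3$ with $\Omega\subseteq V(C)$, and that some vertex $v\notin V(C)$ has $k$ paths to $V(C\cap D)$ sharing only $v$. We may then replace $H$ by $C$, adding edges to make $V(C\cap D)$ a clique. A graph obtained by a sequence of such steps is an \emph{$\Omega$-reduction} of $H$. We call $(H,\Omega)$ \emph{rural} if some $\Omega$-reduction of $H$ can be drawn in a closed disk with $\Omega$ on the boundary in the given order.

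A \emph{rendition} of $H$ consists of finitely many closed disks in the sphere, called \emph{cells}, a subgraph $H_c$ for each cell $c$, and a set of vertices, called \emph{nodes}, that are identified with distinct points of the sphere. We require the following.
\begin{itemize}
\item The graphs $H_c$ are edge-disjoint and their union is $H$.
\item Each cell $c$ contains at most three nodes. They lie on its boundary, and they are precisely the nodes in $H_c$.
\item Distinct cells $c,c'$ intersect only in nodes, and so do $H_c$ and $H_{c'}$.
\end{itemize}
The following form of the two paths theorem is Theorem 1.4 in \cite{KTW}, applied after adding a cycle through $\Omega$.

\begin{theorem}\label{thm:cross}
If $H$ has no cross on $\Omega$, then $(H,\Omega)$ is rural, and $H$ has a rendition in which every vertex of $\Omega$ is a node.
\end{theorem}

Let $W$ be a wall in $G$. Consider the separations $(C,D)$ of $G$ such that $W\subseteq D$ and $V(C\cap D)$ lies on the perimeter of $W$. Sets of vertices on the perimeter are ordered along it. The wall is \emph{flat} in $G$ if, for some such separation, $C$ contains all corners and nails and $(D,V(C\cap D))$ is rural. We call it \emph{weakly flat} if, for some such separation, $D$ has no cross on the four corners.

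We need only a weak form of the flat wall theorem.

\begin{theorem}[\cite{RS13}; see Theorem 1.5 in \cite{KTW}]\label{thm:fwt}
There are functions $z(M)$ and $g_0(w,M)$ such that, for every wall $W$ of size at least $g_0(w,M)$ in a graph $G$, one of the following holds.
\begin{enumerate}
\item There is a $K_M$-model in $G$ each of whose trees meets at least $M$ horizontal paths of $W$.
\item For some set $Z_0$ of at most $z(M)$ vertices, some $w$-subwall of $W$ avoids $Z_0$ and is weakly flat in $G-Z_0$.
\end{enumerate}
\end{theorem}

In \cite{KTW} the side $D$ of a flat wall is taken to be induced. With that convention the flat wall theorem and the inheritance of flatness by subwalls need correction \cite{Arnon,SST}. Theorem \ref{thm:fwt} is unaffected, as it also follows from the corrected version in \cite{Arnon}. We prove the inheritance statement that we use, by the standard method of following a cycle through a rendition (see \cite{Arnon,KTW}).

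\begin{lemma}\label{lem:flat}
If $W$ is weakly flat in $G$, then every inner subwall $W_0$ of $W$ of size at least $15$ is flat in $G$.
\end{lemma}

\begin{proof}
Let $(C,H)$ be a separation showing that $W$ is weakly flat, and take a rendition of $H$ in which the corners of $W$ are nodes. Let $O$ be the perimeter of $W_0$. Choose disjoint subpaths $O_1,\dots,O_4$ in this order along the first vertical path of $W_0$, each meeting four horizontal paths.

Each $O_j$ contains a node. Otherwise $O_j$ lies in a single $H_c$, and the set $Y$ of at most three nodes of $c$ separates it in $H$ from the corners of $W$. But $O_j$ lies in the $W$-large component of $W-Y$. So does some corner, because the perimeter of $W$ contains four disjoint paths that each contain a corner and meet four horizontal paths.

The nodes on $O$ cut it into \emph{segments}, each contained in one $H_c$. For each segment, take an arc of the boundary of its cell that joins its ends and contains no other node. These arcs form a simple closed curve $\tau$. It bounds two closed disks $\Delta_1,\Delta_2$, and each cell lies in one of them. For $i\in[2]$, let $D_i$ be the union of $O$ and all $H_c$ with $c\subseteq\Delta_i$. Let $\Omega_i$ consist of the nodes on $O$ and the vertices of those segments whose cells are not in $\Delta_i$, ordered along $O$. Then $D_1\cup D_2=H$ and $D_1\cap D_2=O$.

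We claim that $D_i$ has no cross on $\Omega_i$. Draw the segments whose cells are not in $\Delta_i$ along their arcs of $\tau$. A path of $D_i$ with ends in $\Omega_i$ consists of edges drawn in this way and of paths between nodes in graphs $H_c$ with $c\subseteq\Delta_i$. Represent each of the latter by a curve through the interior of $c$. Two disjoint paths cannot both use $c$, since it has at most three nodes. So a cross would give two disjoint curves in $\Delta_i$ with alternating ends on $\tau$, which is impossible.

The graphs $I=W_0-V(O)$ and $J=W-V(W_0)$ are connected and avoid $O$, and each $O_j$ has neighbours in both. If they lay in the same $D_i$, we could join nodes of $O_1$ and $O_3$ through $I$, and nodes of $O_2$ and $O_4$ through $J$, to get a cross. So we may assume that $I\subseteq D_1$ and $J\subseteq D_2$.

Now $W_0\subseteq D_1$, and $D_1$ avoids $C$ because $V(C\cap H)\subseteq V(J)$. Hence every vertex of $D_1$ incident with an edge of $G$ outside $D_1$ belongs to $\Omega_1$. This includes the corners and nails of $W_0$, which have neighbours in $J$. Thus $G$ has a separation $(C_1,D_1)$ with $V(C_1\cap D_1)=\Omega_1$, and by Theorem \ref{thm:cross} it shows that $W_0$ is flat.
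\end{proof}

\subsection{Linkages}

Let $N$ be the set of top nails of a wall $W$. A \emph{linkage of $W$} is a set of disjoint $N$-paths that meet $W$ only in their ends. The ends of each path span an interval of the first horizontal path. The linkage is \emph{pure} if these intervals are pairwise disjoint, pairwise nested, or pairwise crossing (intersecting but not nested). It is \emph{$\Gamma$-odd} if each of its paths $P$ lies in a nonzero cycle of $W\cup P$. We use Lemma 25 of \cite{HJW} with a slightly sharper count.

\begin{lemma}\label{lem:pure}
A linkage of size $(r-1)^3+1$ contains a pure linkage of size $r$.
\end{lemma}

\begin{proof}
If no $r$ of the intervals are pairwise disjoint, then $r-1$ points meet them all, so some $(r-1)^2+1$ of them share a point. List these by their left ends. By the Erd\H{o}s-Szekeres theorem, their right ends have a monotone subsequence of length $r$.
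\end{proof}

\section{Main theorem}\label{sec:main}

\begin{theorem}[Thomas and Yoo, Theorem 3.1 in \cite{TY}]\label{thm:main}
For all integers $r,t\geq1$ there are integers $g(r,t)$ and $h(r,t)\leq g(r,t)-3$ with the following property. For every abelian group $\Gamma$ and every wall $W$ of size at least $g(r,t)$ in a $\Gamma$-labelled graph $G$, at least one of the following is true.
\begin{enumerate}
\item[(1)] $G$ has a $\Gamma$-odd $K_t$-model whose tangle is a truncation of $\mct_W$.
\item[(2)] For some set $Z$ of at most $h(r,t)$ vertices, $G-Z$ has a flat $50r^{12}$-wall $W_0$ whose tangle is a truncation of $\mct_W$, and
\begin{enumerate}
\item[(a)] $W_0$ is facially $\Gamma$-odd, or
\item[(b)] $W_0$ is strongly $\Gamma$-bipartite and has a pure $\Gamma$-odd linkage of size $r$ in $G-Z$.
\end{enumerate}
\item[(3)] For some set $Z$ of at most $h(r,t)$ vertices, the $\mct_W$-large 3-block of $G-Z$ is $\Gamma$-bipartite.
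\end{enumerate}
\end{theorem}

A shift of $G$ either shifts a given 3-block or leaves it unchanged. Hence all three outcomes are invariant under shifting, and we may shift freely.

The proof takes the same two steps in either outcome of Theorem \ref{thm:fwt}. First we divide the model or wall into many parts and apply Lemma \ref{lem:potential} to each. If every part offers two paths of different weights, then choosing between them gives (1) or (2)(a). Otherwise some part has a potential, and we shift to make it zero. We then divide that part into pieces and apply Lemma \ref{lem:key}. Either many nonzero paths are attached to one piece, which gives (1) or (2)(b), or Lemma \ref{lem:large} gives (3).

\section{Combining four hitting sets}\label{sec:key}

A \emph{piece} of $G$ is a connected subgraph $F$, together with a \emph{root} in $V(F)$ and a set of disjoint paths of $G$ called \emph{legs}. Each leg starts in $F$, and its last vertex is its only vertex outside $F$. Given pieces $F_1,\dots,F_n$, we write $s_a$ for the root of $F_a$ and $A_a$ for the set of first vertices of its legs. We write $G_a$ for the union of $G-V(F_a)$ and the legs of $F_a$. The legs are pendant paths of $G_a$. So every $A_a$-path of $G_a$ consists of two legs and a path that avoids $F_a$.

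\begin{lemma}\label{lem:key}
Let $k\geq1$, $p\geq f(k)$, and $n=6p+4$ be integers. Let $F_1,\dots,F_n$ be pieces of a $\Gamma$-labelled graph $G$ such that the sets $V(F_a)$ are disjoint. Suppose that
\begin{itemize}
\item[$(*)$] for all distinct $a,b\in[n]$ and all $Y\subseteq V(G)-\{s_b\}$ with $|Y|\leq p+2$ and $|Y\cap V(F_b)|\leq2$, there is a zero path from $s_b$ to $A_a$ in $G_a-Y$.
\end{itemize}
Then one of the following holds.
\begin{enumerate}
\item[(i)] For some $a$, there are $k$ disjoint nonzero $A_a$-paths in $G_a$.
\item[(ii)] There are a set $Z$ of at most $4p$ vertices and four of the subgraphs $F_a$, all avoiding $Z$, such that every path of $G-Z$ between two of their roots is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i) fails. By Theorem \ref{thm:wollan}, for each $a$ there is a set $X_a$ of at most $p$ vertices that meets all nonzero $A_a$-paths of $G_a$. We may assume that $X_a$ avoids $F_a$, since a vertex on a leg can be replaced by the last vertex of that leg.

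Form a graph on $[n]$ by joining $a$ and $b$ whenever $X_a$ meets $F_b$. Each $X_a$ accounts for at most $p$ edges, so every subgraph has average degree at most $2p$, and the graph is $(2p+1)$-colourable. As $n>3(2p+1)$, it has four pairwise nonadjacent vertices, say $1,2,3,4$. Then $Z=X_1\cup X_2\cup X_3\cup X_4$ avoids $F_1,\dots,F_4$.

\begin{claim}\label{cl:avoid}
For distinct $a,b,c\in[4]$, every path from $s_b$ to $s_c$ in $G_a-X_a$ is zero.
\end{claim}

\begin{proof}
Obtain $H$ from $G_a-X_a$ by adding an edge labelled $0$ between each two vertices of $A_a$. All $A_a$-paths of $H$ are zero, and hence so are all paths of $H$ with both ends in $A_a$. By $(*)$, after at most two vertices other than $s_b$ are deleted from $H$, there is still a path from $s_b$ to $A_a$. The same holds for $s_c$. Thus $|A_a|\geq3$, and $U=A_a\cup\{s_b,s_c\}$ is 2-inseparable in $H$.

Lemma \ref{lem:potential} with $X=A_a$ gives a potential $\varphi$ on $U$ in $H$. It takes equal values at the ends of a zero path. So it is constant on $A_a$ and, by $(*)$, on all of $U$. Since $2\varphi=0$, the claim follows.
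\end{proof}

Suppose that $G-Z$ has a nonzero path $P$ between two of $s_1,\dots,s_4$. Choose $P$ with as few edges outside $F_1\cup\dots\cup F_4$ as possible, and say that it runs from $s_1$ to $s_2$. By Claim \ref{cl:avoid}, it meets both $F_3$ and $F_4$. For $a\in\{3,4\}$, let $Q_a$ be an $\{s_a\}$-$V(P)$-path in $F_a$. By symmetry, we may assume that $P$ reaches the end of $Q_3$ before the end of $Q_4$. Write $P_{ab}$ for the path between $s_a$ and $s_b$ in the tree $P\cup Q_3\cup Q_4$, which avoids $Z$. Counting each edge of this tree gives
\[
\gamma(P)=\gamma(P_{14})+\gamma(P_{23})-\gamma(P_{34}).
\]
Each of the three paths on the right omits a subpath of $P$ from $F_1$ to $F_3$ or from $F_4$ to $F_2$, and gains only edges of $F_3\cup F_4$. So each has fewer edges outside $F_1\cup\dots\cup F_4$ than $P$ has, and is therefore zero. Hence $\gamma(P)=0$. This contradiction proves (ii).
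\end{proof}

\section{Proof of Theorem \ref{thm:main}: large $K_t$-model}\label{sec:clique}

Let $\mu$ be a model with at least four trees. A vertex $v$ in a tree $T$ of $\mu$ is \emph{branching} if $\mu$ contains three paths from $v$ that share only $v$ and end as soon as they leave $T$. Every tree $T$ has a branching vertex: add to $T$ three edges of $\mu$ that leave it, and take the median of the three new leaves. The three paths from a branching vertex end in different trees, so the following holds.
\begin{itemize}
\item[(B)] If $v$ is branching in $\mu$, $v\notin Y$, and $|Y\cap V(\mu)|\leq2$, then $v$ is joined in $\mu-Y$ to a tree of $\mu$ that avoids $Y$.
\end{itemize}
In particular, the branching vertices are 2-inseparable in $\mu$.

\begin{lemma}\label{lem:clique}
For every $t\geq1$ there is an integer $M=M(t)$ with the following property. Let $W$ be a wall in a $\Gamma$-labelled graph $G$, and let $\pi$ be a $K_M$-model in $G$ each of whose trees meets at least $M$ horizontal paths of $W$. Then outcome (1) of Theorem \ref{thm:main} holds, or outcome (3) holds with $|Z|\leq M$.
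\end{lemma}

\begin{proof}
Let $p=50t^4$, $n=6p+4$, and $m=(n+1)(p+3)$. By Ramsey's theorem \cite{Ramsey}, there is an $N$ such that every 2-colouring of the triples of $[N]$ is constant on the triples of some $t$-element subset. Let $M=N(m+3)$.

We shall build models in the following way. Let $T_1,T_1',\dots,T_\ell,T_\ell'$ be distinct trees of $\pi$, and let $P_1,\dots,P_\ell$ be paths such that the graphs $T_j\cup P_j\cup T_j'$ are disjoint trees. For all $i<j$, add the edge of $\pi$ between $T_i'$ and $T_j$. We call the result the $K_\ell$-model \emph{built from} these paths. For $i<j<k$, the submodel on its trees numbered $i,j,k$ has a unique cycle $C_{ijk}$. This cycle follows $P_j$ from $T_j$ to $T_j'$ and returns within $\pi$ through $T_k$ and $T_i'$. If $\ell=t$ and all the cycles $C_{ijk}$ are nonzero, then outcome (1) holds by (T1).

Divide the trees of $\pi$ into $N$ groups of $m+3$. In the $j$-th group, set aside three \emph{spare} trees, and let $\mu_j$ be the submodel on the others. Obtain $H_j$ from $\mu_j$ by adding three edges of $\pi$ that join three different trees of $\mu_j$ to the three spare trees. Let $X_j$ be the set of their ends in the spare trees. Apply Lemma \ref{lem:potential} to $H_j$, with $X=X_j$ and with $U$ the set of branching vertices of $\mu_j$.

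\medskip\noindent
\textbf{Case 1:} \emph{For every $j$, two vertices of $X_j$ are joined in $H_j$ by paths $P_j,P_j'$ of different weights.}

Build a $K_N$-model from $P_1,\dots,P_N$, taking for $T_j,T_j'$ the spare trees that contain the ends of $P_j$. Colour each triple $i<j<k$ according to whether $C_{ijk}$ is zero, and keep $t$ indices whose triples all have the same colour. If their cycles are nonzero, we are done. If they are zero, replace every $P_j$ by $P_j'$. The weight of $C_{ijk}$ becomes $\gamma(P_j')-\gamma(P_j)\neq0$, and again we are done.

\medskip\noindent
\textbf{Case 2:} \emph{Some $\mu=\mu_j$ has a potential on its branching vertices.}

Shift so that every path of $\mu$ between branching vertices is zero. Name the trees of $\mu$ as $T_{a,i}$, where $0\leq a\leq n$ and $i\in[p+3]$. For $a\in[n]$, let $F_a$ be the submodel on $T_{a,1},\dots,T_{a,p+3}$, and let its root $s_a$ be a branching vertex of $F_a$.

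We give $F_a$ one leg $L_{a,i}$ for each $i\in[p+3]$. Consider all paths of $\mu$ that begin with the edge from $T_{0,i}$ to $T_{a,i}$ and end as soon as they leave $T_{a,i}$. Let $L_{a,i}$ be their longest common initial segment, reversed. Two of these paths diverge at the first vertex of $L_{a,i}$, so this vertex is branching in $\mu$.

To check $(*)$, let $a,b,Y$ be as stated there. By (B), the root $s_b$ is joined in $F_b-Y$ to a tree of $F_b$ that avoids $Y$. Since $|Y|\leq p+2$, some $T_{0,i}\cup T_{a,i}$ also avoids $Y$. Continuing through $T_{0,i}$ and along $L_{a,i}$, we obtain a path from $s_b$ to $A_a$ in $G_a-Y$. It lies in $\mu$ and joins branching vertices, so it is zero. Thus Lemma \ref{lem:key} applies, with $t$ as the required number of paths.

Suppose that it gives disjoint nonzero $A_a$-paths $P_1,\dots,P_t$ in $G_a$. Let $T_j,T_j'$ be the trees of $F_a$ that contain the ends of $P_j$. Each $P_j$ meets $F_a$ only along its two legs, so we can build a $K_t$-model from these paths. The cycle $C_{ijk}$ crosses each of $T_j$ and $T_j'$ between the last edge of a leg and another edge of $\mu$. By the definition of the legs, it contains both legs of $P_j$ entirely. Hence $C_{ijk}$ consists of $P_j$ and a path of $\mu$ between branching vertices. So $\gamma(C_{ijk})=\gamma(P_j)\neq0$, and outcome (1) holds.

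Otherwise we obtain a set $Z$ and four roots as in Lemma \ref{lem:key}(ii). Let $s_b$ be one of these roots, and let $|Y|\leq2$ with $s_b\notin Y$. By (B), $s_b$ is joined in $F_b-Y$ to a tree of $\pi$ that avoids $Z\cup Y$. Since $|Z\cup Y|\leq4p+2<M$, this tree lies in the $W$-large component of $G-Z-Y$, and so does $s_b$. Lemma \ref{lem:large} now gives outcome (3).
\end{proof}

\section{Proof of Theorem \ref{thm:main}: large flat wall}\label{sec:wall}

\begin{lemma}\label{lem:wall}
For all $r\geq1$ and $z\geq0$ there is an integer $w_1=w_1(r,z)$ with the following property. Let $W$ be a wall in a $\Gamma$-labelled graph $G$, and let $Z_0$ be a set of at most $z$ vertices. Let $W_1$ be a $w_1$-subwall of $W$ that avoids $Z_0$ and is weakly flat in $G-Z_0$. Then outcome (2) of Theorem \ref{thm:main} holds with $Z=Z_0$, or outcome (3) holds with $|Z|\leq z+200r^{12}$.
\end{lemma}

\begin{proof}
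Let
\[
w=50r^{12},\qquad k=(r-1)^3+1,\qquad p=w-3,\qquad n=6p+4,\qquad q=z+4w.
\]
We have $p\geq f(k)$, because either $k=1$ or $k<r^3$. Choose an odd integer $m\geq n(q+2)$, and let $w_1=(w+2)(m+2)$.

Since $m+2$ is odd, the horizontal and vertical paths of $W_1$ whose indices are congruent to $1$ modulo $m+2$ form a $(w+2)$-wall $W_2$. It has the same perimeter and corners as $W_1$. Let $\beta$ be one of the $w^2$ bricks of $W_2$ that avoid the perimeter. Let $P_\beta$ be its right side, that is, the rightmost of its two subpaths that join its two horizontal paths.

Inside $\beta$ lies an inner $m$-subwall $W_\beta$ of $W_1$ that is disjoint from $W_2$. Choose three horizontal paths of $W_\beta$ other than the first and last, and extend them to the right in $W_1$ until they reach $P_\beta$. Let $H_\beta$ be the union of $W_\beta$ and these extensions, and let $X_\beta$ be the set of their ends on $P_\beta$. The graphs $H_\beta$ are disjoint, and $H_\beta$ meets $W_2$ only in the three vertices of $X_\beta$, which have degree one in $H_\beta$. Apply Lemma \ref{lem:potential} to $H_\beta$, with $X=X_\beta$ and with $U$ the set of vertices of degree three in $W_\beta$.

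\medskip\noindent
\textbf{Case 1:} \emph{For every $\beta$, two vertices of $X_\beta$ are joined in $H_\beta$ by paths of different weights.}

One of the two paths differs in weight from the subpath of $P_\beta$ with the same ends. Substituting it for that subpath changes the weight of $\beta$, and the only other brick affected is the next one to the right. Go through the bricks $\beta$ of each row from left to right, and make the substitution whenever the current brick is zero.

The resulting $(w+2)$-wall is a subgraph of $W_1$ with the same perimeter and corners, so it is weakly flat in $G-Z_0$. Its inner $w$-subwall is facially $\Gamma$-odd. By Lemma \ref{lem:flat} and (T2), this subwall satisfies outcome (2)(a).

\medskip\noindent
\textbf{Case 2:} \emph{Some $W'=W_\beta$ has a potential on its vertices of degree three.}

Shift so that every path of $W'$ between vertices of degree three is zero. Choose inner $q$-subwalls $F_1,\dots,F_n$ of $W'$ side by side, so that they use disjoint sets of vertical paths and all lie below the first $q+1$ horizontal paths. Let the root $s_a$ be a vertex of degree three in $F_a$. Let $W_a'$ be the inner $w$-subwall of $W'$ that occupies the top left corner of $F_a$. As legs of $F_a$, take the $w$ edges of $W'$ that go upwards from the top nails of $W_a'$. They lie on $w$ different vertical paths of $W'$, and $A_a$ is the set of top nails of $W_a'$.

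The following takes the place of (B).
\begin{itemize}
\item[(B$'$)] If $s_b\notin Y$, $|Y|\leq q-2$, and $|Y\cap V(F_b)|\leq2$, then $s_b$ is joined in $F_b-Y$ to a vertical path $Q$ of $W'$ that avoids $Y$ and all $F_a$ with $a\neq b$.
\end{itemize}
Indeed, at least $q-1$ vertical paths of $W'$ contain vertices of degree three of $F_b$, and those vertices are 2-inseparable in $F_b$.

To check $(*)$ in the graph $G-Z_0$, let $a,b,Y$ be as stated there, so that $|Y|<w$. Take $Q$ from (B$'$). The set $Y$ also avoids one of the first $q+1$ horizontal paths of $W'$, and one of the vertical paths that contain a leg of $F_a$. Go from $s_b$ to $Q$, up to this horizontal path, across to this vertical path, and down to $A_a$. This yields a path in $G_a-Y$. It lies in $W'$ and joins vertices of degree three, so it is zero. Thus Lemma \ref{lem:key} applies.

Suppose that it gives $k$ disjoint nonzero $A_a$-paths in $G_a$. They form a linkage of $W_a'$ in $G-Z_0$, which contains a pure linkage of size $r$ by Lemma \ref{lem:pure}. All vertices of $b(W_a')$ have degree three in $W'$, so all paths of $W_a'$ between them are zero. Hence $W_a'$ is strongly $\Gamma$-bipartite and the linkage is $\Gamma$-odd. As $W_a'$ is an inner subwall of $W_1$, Lemma \ref{lem:flat} and (T2) show that it satisfies outcome (2)(b).

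Otherwise we obtain a set $Z_1$ and four roots as in Lemma \ref{lem:key}(ii). Let $Z=Z_0\cup Z_1$, so that $|Z|\leq z+4p=q-12$. Let $s_b$ be one of the four roots, and let $|Y|\leq2$ with $s_b\notin Y$. By (B$'$) applied to $Z\cup Y$, the root $s_b$ is joined in $G-Z-Y$ to a vertical path of $W'$ that avoids $Z\cup Y$. This path meets $m+1>|Z\cup Y|$ horizontal paths of $W$. So it lies in the $W$-large component of $G-Z-Y$, and so does $s_b$. Lemma \ref{lem:large} now gives outcome (3).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M=M(t)$ from Lemma \ref{lem:clique}, then $z=z(M)$ from Theorem \ref{thm:fwt}, and then $w_1=w_1(r,z)$ from Lemma \ref{lem:wall}. None of these numbers depends on $\Gamma$. Define
\[
h(r,t)=M+z+200r^{12},\qquad g(r,t)=\max\{g_0(w_1,M),\,h(r,t)+3\}.
\]
Apply Theorem \ref{thm:fwt} to $W$. If it gives a $K_M$-model, then (1) or (3) holds by Lemma \ref{lem:clique}. If it gives a weakly flat $w_1$-subwall, then (2) or (3) holds by Lemma \ref{lem:wall}.
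\end{proof}

The proof gives slightly more than was stated. In outcome (1), every submodel with three trees already contains a nonzero cycle. In outcome (2), the wall $W_0$ is a subgraph of $W$.

\begin{thebibliography}{99}

\bibitem{Arnon} D.~Arnon, Fixing the Kawarabayashi-Thomas-Wollan flat wall, \texttt{arXiv:2304.02701}.

\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa, On independent circuits contained in a graph, {\it Canad. J. Math.} {\bf 17} (1965), 347--352.

\bibitem{GG} J.~Geelen and B.~Gerards, Excluding a group-labelled graph, {\it J. Combin. Theory Ser. B} {\bf 99} (2009), 247--253.

\bibitem{GGRSV} J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour, and A.~Vetta, On the odd-minor variant of Hadwiger's conjecture, {\it J. Combin. Theory Ser. B} {\bf 99} (2009), 20--29.

\bibitem{GHKKO} J.~P.~Gollin, K.~Hendrey, K.~Kawarabayashi, O.~Kwon, and S.~Oum, A unified half-integral Erd\H{o}s-P\'osa theorem for cycles in graphs labelled by multiple abelian groups, {\it J. London Math. Soc.} {\bf 109} (2024), e12858.

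\bibitem{GHKOY} J.~P.~Gollin, K.~Hendrey, O.~Kwon, S.~Oum, and Y.~Yoo, A unified Erd\H{o}s-P\'osa theorem for cycles in graphs labelled by multiple abelian groups, {\it Math. Ann.} {\bf 393} (2025), 2507--2559.

\bibitem{HJW} T.~Huynh, F.~Joos, and P.~Wollan, A unified Erd\H{o}s-P\'osa theorem for constrained cycles, {\it Combinatorica} {\bf 39} (2019), 91--133.

\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan, A new proof of the flat wall theorem, {\it J. Combin. Theory Ser. B} {\bf 129} (2018), 204--238; \texttt{arXiv:1207.6927}.

\bibitem{Ramsey} F.~P.~Ramsey, On a problem of formal logic, {\it Proc. London Math. Soc.} {\bf 30} (1930), 264--286.

\bibitem{Reed} B.~Reed, Mangoes and blueberries, {\it Combinatorica} {\bf 19} (1999), 267--296.

\bibitem{RS10} N.~Robertson and P.~Seymour, Graph minors. X. Obstructions to tree-decomposition, {\it J. Combin. Theory Ser. B} {\bf 52} (1991), 153--190.

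\bibitem{RS13} N.~Robertson and P.~Seymour, Graph minors. XIII. The disjoint paths problem, {\it J. Combin. Theory Ser. B} {\bf 63} (1995), 65--110.

\bibitem{SST} I.~Sau, G.~Stamoulis, and D.~M.~Thilikos, A more accurate view of the Flat Wall Theorem, \texttt{arXiv:2102.06463}.

\bibitem{TY} R.~Thomas and Y.~Yoo, Packing cycles in undirected group-labelled graphs, {\it J. Combin. Theory Ser. B} {\bf 161} (2023), 228--267. Results are numbered as in the revised version of \texttt{arXiv:2009.11266}.

\bibitem{Wol} P.~Wollan, Packing non-zero $A$-paths in an undirected model of group labeled graphs, {\it J. Combin. Theory Ser. B} {\bf 100} (2010), 141--150.

\end{thebibliography}
\end{document}
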